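\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{\textbf{\Large Transformations that preserve a Cauchy family on the sphere}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spherical Cauchy family is closed under M\"obius transformations.
We determine, for every pair of dimensions, all measurable maps from $S^d$ to $S^m$ that carry spherical Cauchy distributions to spherical Cauchy distributions.
The case $m=d$ is due to Letac; we show that for $m\neq d$ only constant maps do so.
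The dimension can be lowered by a randomized transformation, and we obtain the optimal rate for the noise that this requires.
We also find the largest fraction of the Fisher information that can be retained, and show that only a randomized projection attains it.
All randomized transformations that preserve the family are determined when $d\le 2m-2$ or $d\le2$.
\end{abstract}

\section{Introduction}

The spherical Cauchy distribution $C_d^*(\phi)$ on the unit sphere $S^d\subset\R^{d+1}$ has density
\begin{equation}
p_d(\phi,y)=\left(\frac{1-\|\phi\|^2}{\|y-\phi\|^2}\right)^d,\quad y\in S^d, \label{eq:density}
\end{equation}
with respect to the uniform distribution, where $\|\phi\|<1$.
For $\|\phi\|=1$ it is the point mass at $\phi$.
When $d=1$ it is the wrapped Cauchy distribution.

Kato and McCullagh (2015, Theorem 3) proved that a M\"obius transformation $\M$ satisfies
\begin{equation}
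Y\sim C_d^*(\phi)\quad\Longrightarrow\quad \M(Y)\sim C_d^*\{\M(\phi)\}. \label{eq:closure}
\end{equation}
Their methods of simulation and inference rest on this property, as do the tests of Bol\'on and Paindaveine (2026).
Converses are known in an equivalent Euclidean form.
Dunau and S\'enateur (1988) characterized the family by its invariance.
Letac (1977, 1986) determined the measurable maps of the sample space into itself that preserve the family: they come from inner functions if $d=1$ and are M\"obius transformations if $d\ge2$.
We have not found a corresponding result for maps between spaces of arbitrary different dimensions, or for randomized maps.
For instance, is there a statistic with values on the circle that turns every spherical Cauchy vector into a wrapped Cauchy angle?

This question is equivalent to the existence of an inner harmonic morphism between hyperbolic balls.
For $d=2$ it can be answered from the classification of harmonic morphisms on hyperbolic $3$-space by Baird and Wood (1991), but no such classification is available in general dimension.
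For Euclidean balls the answer depends on the dimension: it is negative in $\R^3$ (Bernard et al., 1979) and positive in $\R^4$ (Aleksandrov, 1982).

We answer the question in all dimensions.
Our results are:
(i)~a complete list of the measurable maps $S^d\to S^m$ that preserve the family, assuming preservation only on a set of parameters of positive measure;
(ii)~an extension of (\ref{eq:closure}) to a randomized projection from $S^d$ to $S^m$;
(iii)~a bound, with optimal exponent, on the noise needed to lower the dimension;
(iv)~a complete list of the randomized transformations when $d\le2m-2$ or $d\le2$; and
(v)~a sharp bound on the Fisher information retained, with all cases of equality.
We do not obtain the list in (iv) for the remaining dimensions.

In what follows $d$ and $m$ are positive integers, $D^{d+1}$ is the open unit ball of $\R^{d+1}$, and $\nu_d$ is the uniform distribution on $S^d$.
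We identify $\R^2$ with $\C$ and write $(a)_j=a(a+1)\cdots(a+j-1)$.
The ball carries the hyperbolic metric $4\|d\phi\|^2/(1-\|\phi\|^2)^2$, with distance $\dist$, gradient $\nabla$ and Laplacian $\Delta$.
The word harmonic refers to this Laplacian.

The proofs are collected in the Supplementary Material at the end of the paper.

\section{Transformations of a Cauchy family on $S^d$}

\subsection{M\"obius transformation and a converse of the closure property}

For $a\in D^{d+1}$ and an orthogonal matrix $R$, let
$$
\M_{R,a}(x)=R\,\frac{(1-\|a\|^2)x+(1+2a^Tx+\|x\|^2)a}{1+2a^Tx+\|a\|^2\|x\|^2},\quad \|x\|\le1 .
$$
These M\"obius transformations satisfy (\ref{eq:closure}) and form the isometry group $\G_d$ of the hyperbolic ball.
An inner function is a holomorphic map of $D^2$ into itself whose radial limits have modulus one almost everywhere.

\begin{theorem}\label{thm:main}
Let $f:S^d\to S^m$ be measurable and not almost everywhere constant, and let $Y\sim C_d^*(\phi)$.
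The following are equivalent.
\begin{enumerate}
\item[(i)] The distribution of $f(Y)$ is spherical Cauchy for all $\phi$ in a subset of $D^{d+1}$ of positive Lebesgue measure.
\item[(ii)] The distribution of $f(Y)$ is spherical Cauchy for all $\phi\in D^{d+1}$.
\item[(iii)] Either $m=d\ge2$ and $f$ is almost everywhere equal to an element of $\G_d$, or $m=d=1$ and $f$ or $\overline f$ is almost everywhere the radial limit of an inner function.
\end{enumerate}
\end{theorem}

If $m=d$, the equivalence of (ii) and (iii) is Letac's result, which our proof does not use.
The main point is the exclusion of $m<d$, with no regularity assumed of $f$.
It follows from a quantitative result on randomized transformations, to which we now turn.

\subsection{A randomized extension of the M\"obius transformation}

Let $K$ be a Markov kernel from $S^d$ to $S^m$, let $Y\sim C_d^*(\phi)$, and let $W$ have distribution $K(y,\cdot)$ given $Y=y$.
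Kernels that agree for almost all $y$ are identified.

\begin{definition}
The kernel $K$ is Cauchy-preserving if there is a map $F$ such that $W\sim C_m^*\{F(\phi)\}$ for all $\phi\in D^{d+1}$.
We call $F$ its parameter map.
A kernel is trivial if $K(y,\cdot)$ is the same for almost all $y$.
\end{definition}

\begin{definition}
For $m\le d$, split $x\in\R^{d+1}$ into $x'\in\R^{m+1}$ and $x''\in\R^{d-m}$, and put
\begin{equation}
\Pi_{d,m}(x)=\frac{2x'}{1+\|x\|^2+\{(1+\|x\|^2)^2-4\|x'\|^2\}^{1/2}},\quad\|x\|\le1. \label{eq:proj}
\end{equation}
\end{definition}

On the open ball this is the hyperbolic nearest-point projection onto $D^{m+1}\times\{0\}$.
On the sphere it reduces to $\Pi_{d,m}(y)=y'/(1+\|y''\|)$.

\begin{theorem}\label{thm:proj}
If $m\le d$, then
$$
Y\sim C_d^*(\phi),\quad W\mid Y\sim C_m^*\left(\frac{Y'}{1+\|Y''\|}\right)\quad\Longrightarrow\quad W\sim C_m^*\{\Pi_{d,m}(\phi)\}.
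$$
\end{theorem}

We call this kernel, preceded and followed by any M\"obius transformations, a randomized projection.
Its parameter map is $\M_2\circ\Pi_{d,m}\circ\M_1$ with $\M_1\in\G_d$ and $\M_2\in\G_m$.
For $m=d$ it is an ordinary M\"obius transformation.

A smooth map $F:D^{d+1}\to D^{m+1}$ is a harmonic morphism if there is a function $\lambda\ge0$, called its dilation, such that
\begin{equation}
\Delta(g\circ F)=\lambda^2\,(\Delta g)\circ F \label{eq:hm}
\end{equation}
for all smooth $g$ (Fuglede, 1978; Ishihara, 1979).
The projection (\ref{eq:proj}) is a standard example; see Baird and Wood (2003).
Theorem \ref{thm:proj} is an instance of the following correspondence.

\begin{theorem}\label{thm:hm}
\begin{enumerate}
\item[(i)] Suppose that $K$ is non-trivial and that $W$ is spherical Cauchy for all $\phi$ in a set of positive Lebesgue measure.
Then $K$ is Cauchy-preserving, its parameter map is a non-constant real-analytic harmonic morphism $D^{d+1}\to D^{m+1}$, and $m\le d$.
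\item[(ii)] Every harmonic morphism $F:D^{d+1}\to D^{m+1}$ has a radial limit $\psi(y)=\lim_{r\uparrow1}F(ry)$ for almost all $y\in S^d$, and
\begin{equation}
K(y,\cdot)=C_m^*\{\psi(y)\} \label{eq:kernel}
\end{equation}
is the unique kernel with parameter map $F$.
\end{enumerate}
\end{theorem}

\subsection{The noise needed to lower the dimension}

By (\ref{eq:kernel}), a Cauchy-preserving kernel is a regression model with spherical Cauchy errors.
The error is small where $\|\psi(y)\|$ is close to one, and absent where $\|\psi(y)\|=1$.
We regard points of the sphere as infinitely distant from points of the ball.

\begin{theorem}\label{thm:noise}
Let $m<d$ and let $K$ be a non-trivial Cauchy-preserving kernel, with $F$ and $\psi$ as in Theorem \ref{thm:hm}.
\begin{enumerate}
\item[(i)] If $F(0)=0$ and $Y$ is uniform, then
$$
E\|\psi(Y)\|^{2j}\le\binom{2j+m-1}{m-1}\left[\frac{\{(d+1)/2\}_j}{(d)_j}\right]^2,\quad j=1,2,\ldots.
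$$
\item[(ii)] There is a constant $A$, depending only on $d$ and $m$, such that for all $\phi\in D^{d+1}$ and $Y\sim C_d^*(\phi)$,
$$
\pr\left[\dist\{\psi(Y),F(\phi)\}\ge t\right]\le Ae^{-(d-m)t},\quad t\ge0.
$$
In particular, $\|\psi(y)\|<1$ for almost all $y$.
\item[(iii)] The exponent $d-m$ is optimal: for the kernel of Theorem \ref{thm:proj} and $\phi=0$, the probability in (ii) is at least a positive constant times $e^{-(d-m)t}$.
\end{enumerate}
\end{theorem}

The idea is clearest for $m=1$.
All powers of $F$ are then bounded and harmonic, and this forces $F(ry)$ to stay in the unit disc when the radius $r$ is made complex.
Parseval's identity in $r$ then bounds the moments of $|\psi|$.

The theorem also has a geometric consequence, which is known for compact $M$ of dimension three; see Mustafa and Wood (1996, Remark 3.2).

\begin{corollary}\label{cor:manifold}
Let $M$ and $N$ be complete connected manifolds of constant curvature $-1$ with $2\le\dim N<\dim M$.
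If $M$ has finite volume, every harmonic morphism from $M$ to $N$ is constant.
\end{corollary}

\subsection{Classification of randomized transformations}

\begin{theorem}\label{thm:class}
The non-trivial Cauchy-preserving kernels from $S^d$ to $S^m$ are as follows.
\begin{enumerate}
\item[(i)] If $2\le m\le d\le2m-2$, they are the randomized projections.
\item[(ii)] If $m=1$ and $d\le2$, they are the kernels with parameter map $h\circ\Pi_{d,1}\circ\M$, where $\M\in\G_d$ and $h:D^2\to D^2$ is non-constant and holomorphic or antiholomorphic.
\end{enumerate}
\end{theorem}

Part (ii) follows from Theorem \ref{thm:hm} and Baird and Wood (1991), and is included for completeness.
For $d=1$ it covers transition kernels such as that of the circular Markov process of Kato (2010).
Part (i) shows that these have no analogue on $S^d$ for $d\ge2$: a transition that preserves the family either forgets the present state or is a deterministic M\"obius transformation.

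We conjecture that the descriptions in (i) and (ii) remain valid for $d\ge\max(3,2m-1)$, but we have not proved this.
The other theorems do not depend on the conjecture.

\section{Stereographic projection}

For $\mu\in\R^d$ and $\sigma>0$, let $C_d(\mu+i\sigma)$ be the $t$-distribution on $\R^d$ with density proportional to $(\sigma^2+\|x-\mu\|^2)^{-d}$.
Stereographic projection carries the family (\ref{eq:density}) to this one, and acts on the parameter as an isometry from the ball to the upper half-space (Kato and McCullagh, 2015, \S3).
In the half-space the nearest-point projection is $(\mu',\mu'',\sigma)\mapsto(\mu',(\sigma^2+\|\mu''\|^2)^{1/2})$.
Theorems \ref{thm:main} and \ref{thm:proj} therefore translate as follows.

\begin{corollary}
Let $X\sim C_d(\mu+i\sigma)$.
\begin{enumerate}
\item[(i)] If $m\ne d$, there is no measurable $f:\R^d\to\R^m$ such that $f(X)$ belongs to the family $C_m$ for all $(\mu,\sigma)$ in a set of positive Lebesgue measure.
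\item[(ii)] If $m<d$, write $X=(X',X'')$ and $\mu=(\mu',\mu'')$ with $X',\mu'\in\R^m$, and let $T\sim C_m(i)$ be independent of $X$. Then
$$
X'+\|X''\|\,T\sim C_m\{\mu'+i(\sigma^2+\|\mu''\|^2)^{1/2}\}.
$$
\end{enumerate}
\end{corollary}

\section{Statistical inference}

Let $\mathcal I_Y(\phi)$ and $\mathcal I_W(\phi)$ be the Fisher information matrices for $\phi$ based on $Y$ and on $W$.
Every kernel satisfies $\mathcal I_W\le\mathcal I_Y$.
If the kernel preserves the family and lowers the dimension, a fixed fraction of the information is lost in every direction.

\begin{theorem}\label{thm:info}
For a non-trivial Cauchy-preserving kernel from $S^d$ to $S^m$,
$$
v^T\mathcal I_W(\phi)v\le\frac{m^2(d+1)}{d^2(m+1)}\,v^T\mathcal I_Y(\phi)v,\quad\phi\in D^{d+1},\ v\in\R^{d+1}.
$$
Equality holds for some $\phi$ and some $v\ne0$ if and only if the kernel is a randomized projection.
\end{theorem}

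For example, a reduction from $S^2$ to the circle retains at most $3/8$ of the information in any direction.

\section{Comparison with the Poisson kernel family}

Another extension of the wrapped Cauchy family to $S^d$ has the Euclidean Poisson kernel $(1-\|\phi\|^2)/\|y-\phi\|^{d+1}$ as its density.
For that family the dimension can be lowered without randomization.
Let $d\ge3$ be odd and regard $D^{d+1}$ as the unit ball of $\C^{(d+1)/2}$.
Aleksandrov (1982) constructed non-constant holomorphic functions $F:D^{d+1}\to D^2$ whose radial limit $f$ has modulus one almost everywhere.
The powers of $F$ satisfy the Euclidean Laplace equation, so $E\{f(Y)^j\}=F(\phi)^j$ for $j\ge1$.
Hence $f(Y)\sim C_1^*\{F(\phi)\}$ for every $\phi$.
Theorem \ref{thm:main} shows that no such statistic exists for the spherical Cauchy family, although the two densities differ only in their exponents.

\section*{References}
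{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ababou, R., Baird, P. and Brossard, J. (1999). Polyn\^omes semi-conformes et morphismes harmoniques. \emph{Math. Z.} 231, 589--604.
\item Akhiezer, D. N. and Gindikin, S. G. (1990). On Stein extensions of real symmetric spaces. \emph{Math. Ann.} 286, 1--12.
\item Aleksandrov, A. B. (1982). The existence of inner functions in the ball. \emph{Mat. Sb.} 118, 147--163.
\item Baird, P. and Wood, J. C. (1991). Harmonic morphisms and conformal foliations by geodesics of three-dimensional space forms. \emph{J. Austral. Math. Soc. A} 51, 118--153.
\item Baird, P. and Wood, J. C. (2003). \emph{Harmonic Morphisms between Riemannian Manifolds}. Oxford University Press.
\item Bernard, A., Campbell, E. A. and Davie, A. M. (1979). Brownian motion and generalized analytic and inner functions. \emph{Ann. Inst. Fourier} 29, 207--228.
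\item Bol\'on, D. and Paindaveine, D. (2026). M\"obius-invariant goodness-of-fit tests for the spherical Cauchy model. arXiv:2607.24376.
\item Dunau, J.-L. and S\'enateur, H. (1988). Une caract\'erisation du type de la loi de Cauchy-conforme sur $\R^n$. \emph{Probab. Theory Related Fields} 77, 129--135.
\item Fuglede, B. (1978). Harmonic morphisms between Riemannian manifolds. \emph{Ann. Inst. Fourier} 28, 107--144.
\item Gudmundsson, S. (1990). On the geometry of harmonic morphisms. \emph{Math. Proc. Cambridge Philos. Soc.} 108, 461--466.
\item Ishihara, T. (1979). A mapping of Riemannian manifolds which preserves harmonic functions. \emph{J. Math. Kyoto Univ.} 19, 215--229.
\item Kasue, A. and Washio, T. (1990). Growth of equivariant harmonic maps and harmonic morphisms. \emph{Osaka J. Math.} 27, 899--928.
\item Kato, S. (2010). A Markov process for circular data. \emph{J. R. Statist. Soc. B} 72, 655--672.
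\item Kato, S. and McCullagh, P. (2015). M\"obius transformation and a Cauchy family on the sphere. arXiv:1510.07679. Revised version in \emph{Bernoulli} 26 (2020), 3224--3248.
\item Letac, G. (1977). Which functions preserve Cauchy laws? \emph{Proc. Amer. Math. Soc.} 67, 277--286.
\item Letac, G. (1986). Seul le groupe des similitudes-inversions pr\'eserve le type de la loi de Cauchy-conforme de $\R^n$ pour $n>1$. \emph{J. Funct. Anal.} 68, 43--54.
\item Mustafa, M. T. and Wood, J. C. (1996). Harmonic morphisms from three-dimensional Euclidean and spherical space forms. arXiv:dg-ga/9612013.
\item Nicholls, P. J. (1989). \emph{The Ergodic Theory of Discrete Groups}. Cambridge University Press.
\item O'Neill, B. (1966). The fundamental equations of a submersion. \emph{Michigan Math. J.} 13, 459--469.
\item Shen, C.-L. (1984). A generalization of the Schwarz--Ahlfors lemma to the theory of harmonic maps. \emph{J. Reine Angew. Math.} 348, 23--33.
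\item Stoll, M. (2016). \emph{Harmonic and Subharmonic Function Theory on the Hyperbolic Ball}. Cambridge University Press.
\end{list}}

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\begin{center}\textbf{\Large Supplementary Material}\end{center}

\section{Harmonic morphisms between hyperbolic balls}

\subsection{Standard facts}\label{sec:facts}

For $g\in L^\infty(S^d)$ put $P_dg(\phi)=\int p_d(\phi,y)g(y)\,d\nu_d(y)$.
We use Fatou's theorem in the following form (Stoll, 2016): $P_dg$ is bounded, real-analytic and harmonic, it has radial limit $g$ almost everywhere, and every bounded harmonic function on $D^{d+1}$ arises in this way.

Compositions of harmonic morphisms are harmonic morphisms.
Applying (\ref{eq:hm}) to a product gives
\begin{equation}
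\langle\nabla(g\circ F),\nabla(h\circ F)\rangle=\lambda^2\langle\nabla g,\nabla h\rangle\circ F, \label{eq:grad}
\end{equation}
that is, $dF\,dF^*=\lambda^2I$, where the star denotes the adjoint.
The bracket $\langle\cdot,\cdot\rangle$ is always extended bilinearly to complex vectors.
Vectors in the kernel of $dF$ are called vertical, and those in the image of $dF^*$ horizontal.

Two other models of $D^{d+1}$ are used.
In the half-space $\{(x,t):x\in\R^d,\ t>0\}$ the metric is $t^{-2}(\|dx\|^2+dt^2)$, and
$$
\Delta=t^2(\partial_1^2+\cdots+\partial_d^2+\partial_t^2)-(d-1)t\,\partial_t .
$$
The hyperboloid is $\{x\in\R^{d+2}:\langle x,x\rangle=-1,\ x_0>0\}$, where $\langle x,x\rangle=-x_0^2+x_1^2+\cdots+x_{d+1}^2$.
It is identified with the ball by
$$
(x_1,\ldots,x_{d+1})^T/x_0=\kappa(\phi),\quad \kappa(\phi)=2\phi/(1+\|\phi\|^2).
$$
If a function $g$ on the hyperboloid is extended to a function $\hat g$ homogeneous of degree zero, then the ambient gradient of $\hat g$ equals $\nabla g$ on the hyperboloid, and
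\begin{equation}
\Box\hat g(x)=\varrho^{-2}(\Delta g)(x/\varrho),\quad\varrho=(-\langle x,x\rangle)^{1/2},\quad\Box=-\partial_0^2+\partial_1^2+\cdots+\partial_{d+1}^2. \label{eq:box}
\end{equation}
Formula (\ref{eq:proj}) says that
\begin{equation}
\kappa\{\Pi_{d,m}(\phi)\}=\kappa(\phi)'. \label{eq:klein}
\end{equation}

\subsection{Three lemmas}

The first lemma is the key estimate.
Holomorphic continuation of harmonic functions on a symmetric space is classical, the natural domain being that of Akhiezer and Gindikin (1990).
The point here is that a harmonic morphism keeps its bound under this continuation.
Put $c_k=(d)_k/\{(d+1)/2\}_k$.
This sequence is non-decreasing, and $c_kk^{-(d-1)/2}$ has a finite positive limit.

\begin{lemma}\label{lem:key}
Let $u:D^{d+1}\to D^2$ be a harmonic morphism with $u(0)=0$ and radial limit $f$.
\begin{enumerate}
\item[(i)] For each $a\in S^d$, the function $r\mapsto u(ra)$ extends from $(-1,1)$ to a holomorphic map of the unit disc into itself.
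\item[(ii)] For each integer $j\ge1$, $\int|f|^{2j}d\nu_d\le c_j^{-2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:rigid}
Let $u:D^{d+1}\to D^2$ be a harmonic morphism with dilation at most one.
If $u$ is the identity on $D^2\times\{0\}$, then $u=\Pi_{d,1}$.
\end{lemma}

\begin{lemma}\label{lem:schwarz}
Let $m\le d$.
A harmonic morphism $F:D^{d+1}\to D^{m+1}$ has $\lambda\le1$.
If $\lambda=1$ at one point, then $F=\M_2\circ\Pi_{d,m}\circ\M_1$ for some $\M_1\in\G_d$ and $\M_2\in\G_m$.
\end{lemma}

Bounds on the dilation in terms of curvature are well known; see, e.g., Shen (1984).
We need the exact constant together with the case of equality.

\section{Proofs}

The logical order is Theorem \ref{thm:hm}, Theorem \ref{thm:proj}, Lemmas \ref{lem:key}--\ref{lem:schwarz}, Theorems \ref{thm:noise}--\ref{thm:info}, and finally Theorem \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:main}}

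\begin{proof}
Assume (i), and let $K(y,\cdot)$ be the point mass at $f(y)$.
This kernel is non-trivial.
By Theorem \ref{thm:hm} it is Cauchy-preserving, $m\le d$, and $\psi=f$ almost everywhere.
Since $\|f\|=1$, Theorem \ref{thm:noise}(ii) excludes $m<d$.
If $m=d\ge2$, Theorem \ref{thm:class}(i) gives $F\in\G_d$.
If $m=d=1$, Theorem \ref{thm:class}(ii) shows that $F$ or $\overline F$ is holomorphic, and therefore inner.
Thus (i) implies (iii).

Elements of $\G_d$, inner functions and their conjugates are harmonic morphisms, so (iii) implies (ii) by Theorem \ref{thm:hm}(ii).
Clearly (ii) implies (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:proj}}

\begin{proof}
For $x$ on the hyperboloid write $\tilde x=(x_0,\ldots,x_{m+1})$.
By (\ref{eq:klein}), the homogeneous extension of $g\circ\Pi_{d,m}$ is $\hat g(\tilde x)$.
Applying (\ref{eq:box}) in $\R^{d+2}$ and in $\R^{m+2}$ gives (\ref{eq:hm}) with
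\begin{equation}
\lambda^{-2}=-\langle\tilde x,\tilde x\rangle=1+x_{m+2}^2+\cdots+x_{d+1}^2. \label{eq:dil}
\end{equation}
The map $\Pi_{d,m}$ is continuous on the closed ball, so its radial limit is $y'/(1+\|y''\|)$.
Now apply Theorem \ref{thm:hm}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:hm}}

\begin{proof}
For continuous $g$ on $S^m$ put $Kg(y)=\int g(w)K(y,dw)$, so that $E_\phi\{g(W)\}=P_dKg(\phi)$.
Since $P_d$ is injective and $C(S^m)$ is separable, the distributions of $W$ for $\phi\in D^{d+1}$ determine $K$.
In particular, $K$ is trivial if they do not depend on $\phi$.

By (\ref{eq:closure}), the mean of $C_m^*(\theta)$ is $N(\theta)=\eta(\|\theta\|)\theta/\|\theta\|$, with $N(0)=0$, where
$$
\eta(\rho)=E\left(\frac{U_1+b}{1+bU_1}\right),\quad b=\frac{2\rho}{1+\rho^2},\quad U\sim\nu_m .
$$
As in Kato and McCullagh (2015, Lemma S1), $\eta(0)=0$, $\eta(1-)=1$, and $\eta'(\rho)=(db/d\rho)E\{(1-U_1^2)/(1+bU_1)^2\}>0$ on $[0,1)$.
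The map $N$ is a Poisson integral, hence real-analytic.
It is therefore a real-analytic diffeomorphism of $D^{m+1}$ onto itself.

(i) The distributions (\ref{eq:density}) are equivalent to $\nu_d$ and $K$ is non-trivial, so $W$ is never degenerate.
Thus $E_\phi(W)\in D^{m+1}$, and $F(\phi)=N^{-1}\{E_\phi(W)\}$ defines a real-analytic map on $D^{d+1}$.
For each continuous $g$, the real-analytic functions $P_dKg$ and $(P_mg)\circ F$ agree on a set of positive measure, and hence everywhere.
So $K$ is Cauchy-preserving with parameter map $F$, which is not constant.

Since $(P_mg)\circ F$ is harmonic for every continuous $g$, differentiation under the integral shows that $p_m\{F(\cdot),w\}$ is harmonic for every $w\in S^m$.
Write $p_m(\cdot,w)=e^{m\beta}$.
In half-space coordinates with $w$ at infinity, $\beta$ is $\log t$ plus a constant.
Hence $\xi=\nabla\beta$ is the unit vector pointing towards $w$, and $\Hess\beta=d\beta\otimes d\beta-\langle\cdot,\cdot\rangle$.
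The chain rule for the Laplacian is
\begin{equation}
\Delta(g\circ F)=\tr\{\Hess g(dF,dF)\}+\langle\nabla g,\tau_F\rangle, \label{eq:chain}
\end{equation}
where $\tau_F=\tr\nabla dF$.
With $g=e^{m\beta}$ it gives
$$
(m+1)\langle dF^*\xi,dF^*\xi\rangle-\tr(dF\,dF^*)+\langle\xi,\tau_F\rangle=0 .
$$
As $w$ varies, $\xi$ runs through all unit vectors at $F(\phi)$.
Replacing $\xi$ by $-\xi$ shows that $\tau_F=0$, and then that $dF\,dF^*=\lambda^2I$ for some $\lambda\ge0$.
Now (\ref{eq:chain}) reduces to (\ref{eq:hm}).
If $m>d$, then $dF^*$ has a kernel, so $\lambda\equiv0$ and $F$ is constant, a contradiction.

(ii) Let $g$ run through a countable dense subset of $C(S^m)$.
The functions $(P_mg)\circ F$ are bounded and harmonic, so they all have radial limits outside one null set.
For $y$ outside this set, $C_m^*\{F(ry)\}$ converges weakly as $r\uparrow1$.
The map $\theta\mapsto C_m^*(\theta)$ is injective and weakly continuous on the closed ball, which is compact.
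Hence $F(ry)$ converges to a point $\psi(y)$.
With $K$ as in (\ref{eq:kernel}), the radial limit of $(P_mg)\circ F$ is $Kg$.
By Fatou's theorem $(P_mg)\circ F=P_dKg$, so $K$ has parameter map $F$.
Uniqueness was shown in the first paragraph.
\end{proof}

\subsection{Proof of Theorem \ref{thm:noise}}

\begin{proof}
(i) For an orthogonal matrix $R$ of order $m+1$, the harmonic morphism $\Pi_{m,1}\circ R\circ F$ vanishes at the origin and has radial limit $\Pi_{m,1}(R\psi)$.
By Lemma \ref{lem:key}(ii),
\begin{equation}
E\left|\Pi_{m,1}\{R\psi(Y)\}\right|^{2j}\le c_j^{-2}. \label{eq:rot}
\end{equation}
For $m=1$ this is the assertion.

Suppose $m\ge2$.
For $0\le\rho\le1$ and $\zeta\in S^m$, put $s=\|(\zeta_3,\ldots,\zeta_{m+1})\|$.
From (\ref{eq:proj}),
$$
|\Pi_{m,1}(\rho\zeta)|=\frac{2\rho(1-s^2)^{1/2}}{1+\rho^2+\{(1-\rho^2)^2+4\rho^2s^2\}^{1/2}}\ge\frac{\rho(1-s^2)^{1/2}}{1+s}\ge\rho(1-s).
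$$
If $\zeta$ is uniform on $S^m$, then $(\zeta_3,\ldots,\zeta_{m+1})$ is uniform on the unit ball of $\R^{m-1}$, so
$$
E(1-s)^{2j}=(m-1)\int_0^1(1-s)^{2j}s^{m-2}ds=\binom{2j+m-1}{m-1}^{-1}.
$$
Averaging (\ref{eq:rot}) over $R$ with respect to Haar measure proves (i).

(ii) Compose the kernel with M\"obius transformations such that $\M_1(0)=\phi$ and $\M_2\{F(\phi)\}=0$.
By (\ref{eq:closure}), this replaces $F$ by $\M_2\circ F\circ\M_1$ and $\psi$ by $\M_2\circ\psi\circ\M_1$.
We may therefore assume that $\phi=0$ and $F(0)=0$.
It suffices to consider $e^t\ge4$.
Let $j\ge2$ be the integer part of $e^t/2$.
If $\dist(\psi,0)\ge t$, then $\|\psi\|\ge\tanh(t/2)\ge1-1/j$, and so $\|\psi\|^{2j}\ge1/16$.
The bound in (i) is $O(j^{m-1}j^{1-d})=O(j^{m-d})$.
Markov's inequality gives the stated bound, and letting $t\to\infty$ gives the last assertion.

(iii) Here $\|\psi(y)\|^2=(1-\|y''\|)/(1+\|y''\|)$, so that $\cosh\dist\{\psi(y),0\}=1/\|y''\|$.
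The probability is therefore $\pr(\|Y''\|\le1/\cosh t)$.
The claim follows because $Y''$ has a density on $\R^{d-m}$ that is continuous and positive at the origin.
\end{proof}

\subsection{Proof of Corollary \ref{cor:manifold}}

\begin{proof}
Write $M=D^{d+1}/\Gamma$ and $\dim N=m+1$.
A non-constant harmonic morphism lifts to a non-constant harmonic morphism $F:D^{d+1}\to D^{m+1}$.
For each $\gamma\in\Gamma$ there is $\tilde\gamma\in\G_m$ with $F\circ\gamma=\tilde\gamma\circ F$.
Uniqueness in Theorem \ref{thm:hm}(ii) gives $\psi\circ\gamma=\tilde\gamma\circ\psi$ almost everywhere.
By Theorem \ref{thm:noise}(ii), $\dist\{\psi(y),\psi(z)\}$ is a finite $\Gamma$-invariant function on $S^d\times S^d$.

Hopf's theorem states that $\Gamma$ acts ergodically on $S^d\times S^d$ when $M$ has finite volume (Nicholls, 1989), so this function is almost everywhere constant.
The constant is zero, since for every $\varepsilon>0$ some ball of radius $\varepsilon$ has a preimage of positive measure under $\psi$.
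Thus $\psi$ is constant, and so is $F$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

\begin{proof}
The listed kernels are Cauchy-preserving by Theorems \ref{thm:proj} and \ref{thm:hm}.
Conversely, let $F$ be the parameter map of a non-trivial Cauchy-preserving kernel.

(i) By Lemma \ref{lem:schwarz}, it suffices to find a point at which $\lambda=1$.
The degree bound in Step 1 parallels that of Ababou et al.\ (1999) for Euclidean spaces.
Curvature identities of the kind derived in Step 2 are due to Gudmundsson (1990) and Kasue and Washio (1990).

\emph{Step 1: the gradient of $\lambda$ is vertical.}
Fix a point $x$ of the hyperboloid with $\lambda(x)>0$, orthonormal vectors $\xi_1,\xi_2$ at $F(x)$, and an angle $\alpha$.
Choose half-space coordinates $(y_1,\ldots,y_m,s)$ on the target such that $F(x)=(0,\ldots,0,1)$ and $\partial_s+i\partial_{y_1}=e^{i\alpha}(\xi_1+i\xi_2)$ at that point.
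Put $u=(s+iy_1)\circ F$ and $q=(1/s)\circ F$.
By (\ref{eq:hm}) and (\ref{eq:grad}),
\begin{equation}
\langle\nabla u,\nabla u\rangle=0,\quad\langle\nabla u,\nabla q\rangle=-\lambda^2,\quad\Delta u=-(m-1)\lambda^2/q. \label{eq:three}
\end{equation}
Extend the real-analytic functions $u$, $q$ and $\lambda^2$ to be homogeneous of degree zero, and then holomorphically to a neighbourhood of $x$ in $\C^{d+2}$.
With the ambient gradient, the first identity in (\ref{eq:three}) holds throughout this neighbourhood.
The other two hold on the quadric $\langle z,z\rangle=-1$, with $\Box$ in place of $\Delta$.

Let $Z=\nabla u$ and let $H$ be the Jacobian matrix of $Z$.
Then $H$ is symmetric with respect to $\langle\cdot,\cdot\rangle$, and $\tr H=\Box u$.
Homogeneity gives $\langle Z,z\rangle=0$ and $Hz=-Z$.
Differentiating $\langle Z,Z\rangle=0$ gives $HZ=0$.
Thus $Z$ is constant along its integral curves, that is, $Z\{z+\tau Z(z)\}=Z(z)$ for small $\tau\in\C$.
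Differentiation in $z$ yields $H\{z+\tau Z(z)\}\{I+\tau H(z)\}=H(z)$, and so
$$
\Box u\{z+\tau Z(z)\}=\frac{d}{d\tau}\log\det\{I+\tau H(z)\}.
$$
The line $x+\tau Z(x)$ lies on the quadric.
Along it, (\ref{eq:three}) gives $dq/d\tau=-\lambda^2$ and $\Box u=(m-1)\,d(\log q)/d\tau$.
Since $q(x)=1$,
\begin{equation}
q\{x+\tau Z(x)\}^{m-1}=\det\{I+\tau H(x)\}. \label{eq:det}
\end{equation}
The matrix $H(x)$ maps $\C^{d+2}$ into the hyperplane $Z(x)^\perp$.
This hyperplane contains the linearly independent vectors $x$ and $Z(x)$, and $H(x)$ is nilpotent on their span.
Hence zero is an eigenvalue of algebraic multiplicity at least three, and the polynomial (\ref{eq:det}) has degree at most $d-1$.

Now $Z(x)=e^{i\alpha}Z_0$, where $Z_0=dF^*(\xi_1+i\xi_2)$.
Put $\sigma(\tau)=\int_0^\tau\lambda^2(x+tZ_0)\,dt$, which does not depend on $\alpha$.
Then $q(x+\tau Z_0)=1-e^{-i\alpha}\sigma(\tau)$.
So $\{1-e^{-i\alpha}\sigma(\tau)\}^{m-1}$ is a polynomial of degree at most $d-1$ for every $\alpha$.
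Taking Fourier coefficients in $\alpha$ shows that the same is true of $\sigma$ and of $\sigma^{m-1}$.
Therefore
$$
\deg\sigma\le(d-1)/(m-1)<2 .
$$
Thus $d(\lambda^2)(Z_0)=\sigma''(0)=0$.
Taking the real part gives $d\lambda(dF^*\xi_1)=0$, and $\xi_1$ was an arbitrary unit vector.

\emph{Step 2: an equation for $\lambda$.}
Work on the set where $\lambda>0$, with norms taken in the hyperbolic metric, and put $\omega=\log\lambda$.
If the metric of the domain is multiplied by $\lambda^2$, then $F$ becomes a Riemannian submersion.
Let $X_1,X_2$ be horizontal fields that are orthonormal in the hyperbolic metric.
By Step 1, the covariant derivative of $X_k$ along itself in the new metric is $\nabla_{X_k}X_k-\nabla\omega$.
This vector is horizontal (O'Neill, 1966), so $\Hess\omega(X_k,X_k)=-\|\nabla\omega\|^2$.
The sectional curvature of the plane of $X_1,X_2$ in the new metric is therefore
$$
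\lambda^{-2}\Bigl\{-1-\sum_{k=1}^2\Hess\omega(X_k,X_k)-\|\nabla\omega\|^2\Bigr\}=\lambda^{-2}(-1+\|\nabla\omega\|^2).
$$
By O'Neill's formula, the curvature $-1$ of the target exceeds this by $\frac34\lambda^{-2}\|[X_1,X_2]^V\|^2$, where $V$ denotes the vertical part.
Hence
\begin{equation}
\tfrac34\|[X_1,X_2]^V\|^2=1-\lambda^2-\|\nabla\omega\|^2 . \label{eq:oneill}
\end{equation}
The expression $[X_1,X_2]^V$ is tensorial, and the right-hand side does not depend on $X_1$ or $X_2$.
If it were positive at some point, $X_2\mapsto[X_1,X_2]^V$ would be a linear injection from a space of dimension $m$ into the vertical space, of dimension $d-m<m$.
So both sides of (\ref{eq:oneill}) vanish, and $\|\nabla\log\lambda\|^2=1-\lambda^2$.

\emph{Step 3: conclusion.}
Since $F$ is not constant, $\lambda$ is positive somewhere.
Along a geodesic from such a point, $\log\lambda$ changes at rate at most one, so $\lambda$ is positive everywhere.
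Suppose that $\lambda<1$ everywhere.
Then $\operatorname{arcosh}(1/\lambda)$ is a smooth positive function whose gradient has length one.
By completeness its descending gradient flow exists for all time, and the function decreases at unit rate along it.
This contradicts positivity.

(ii) If $d=1$, then $F$ and $F^2$ are harmonic, so $(\partial F/\partial z)(\partial F/\partial\overline z)=0$.
By analyticity one factor vanishes identically.
If $d=2$, we use the theorem of Baird and Wood (1991): up to an isometry, a non-constant harmonic morphism from hyperbolic $3$-space to a Riemann surface is either $\Pi_{2,1}$ or the map $(x_1,x_2,t)\mapsto x_1+ix_2$ of the half-space onto $\C$, followed by a weakly conformal map $h$.
In the second case $h:\C\to D^2$ would be constant by Liouville's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:info}}

\begin{proof}
The Fisher information of $C_d^*(\phi)$ is $d^2/(d+1)$ times the hyperbolic metric (Kato and McCullagh, 2015, Lemma 2).
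With hyperbolic norms, the ratio $v^T\mathcal I_Wv/v^T\mathcal I_Yv$ is thus the stated constant times $\|dF(v)\|^2/\|v\|^2$.
The maximum of the latter ratio over $v\neq0$ is $\lambda^2$.
Lemma \ref{lem:schwarz} gives the inequality and shows that equality forces a randomized projection.
Conversely, $\Pi_{d,m}$ has $\lambda=1$ at the origin by (\ref{eq:dil}).
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

\begin{proof}
(i) For $g\in L^\infty(S^d)$, $a\in S^d$ and complex $r$ with $|r|<1$, put
$$
U_g(r,a)=\int\left(\frac{1-r^2}{1-2ra^Ty+r^2}\right)^dg(y)\,d\nu_d(y).
$$
If $a^Ty=\cos\alpha$, the denominator is $(1-re^{i\alpha})(1-re^{-i\alpha})$.
Hence $U_g$ is holomorphic in $r$, and
$$
|U_g(r,a)|\le2^d(1-|r|)^{-2d}\|g\|_\infty .
$$
For real $r$ we have $U_g(r,a)=P_dg(ra)$.

Each power $z^j$ is harmonic on $D^2$, so $u^j$ is bounded and harmonic with radial limit $f^j$.
Thus $u^j=P_d(f^j)$, and $U_f^j=U_{f^j}$ by analytic continuation.
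It follows that $|U_f(r,a)|^j\le2^d(1-|r|)^{-2d}$ for all $j$, whence $|U_f|\le1$.
Since $U_f(0,a)=0$, the maximum principle gives (i).

(ii) Expand
$$
U_g(r,a)=\sum_{k\ge0}r^k\,T_kg(a),\quad T_kg(a)=\int q_k(a^Ty)g(y)\,d\nu_d(y).
$$
By the binomial series, $q_k$ is a real polynomial of degree $k$ with leading coefficient $2^k(d)_k/k!$.
A spherical harmonic $h$ of degree $k$ is orthogonal to all polynomials of lower degree, and the Funk--Hecke formula gives
$$
\int(a^Ty)^kh(y)\,d\nu_d(y)=\frac{k!}{2^k\{(d+1)/2\}_k}\,h(a).
$$
Therefore $T_kh=c_kh$.
Let $g_k$ be the component of degree $k$ in the spherical harmonic expansion of $g$.
Since $T_k$ is self-adjoint on $L^2(\nu_d)$, the corresponding component of $T_kg$ is $c_kg_k$.
In particular $c_k\|g_k\|_2\le\|T_kg\|_2$.

Take $g=f^j$.
The function $U_g=U_f^j$ vanishes to order at least $j$ at $r=0$, so $g_k=0$ for $k<j$.
It is bounded by one, so Parseval's identity gives $\sum_k|T_kg(a)|^2\le1$ for every $a$.
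Integrating over $a$ and using the monotonicity of $c_k$, we obtain
$$
c_j^2\int|f|^{2j}d\nu_d=c_j^2\sum_{k\ge j}\|g_k\|_2^2\le\sum_{k\ge j}c_k^2\|g_k\|_2^2\le\sum_{k\ge0}\|T_kg\|_2^2\le1 .
$$
This proves (ii).
\end{proof}

\subsection{Proof of Lemma \ref{lem:rigid}}

\begin{proof}
We may assume $d\ge2$.
Use half-space coordinates $(x,y,t)\in\R\times\R^{d-1}\times(0,\infty)$, and take the upper half-plane as the target.
The hypothesis becomes $u(x,0,t)=x+it$, and $\Pi_{d,1}$ becomes $u_0=x+i(t^2+\|y\|^2)^{1/2}$.
The difference $w=u-u_0$ is harmonic, hence real-analytic.

At $y=0$, (\ref{eq:grad}) shows that the Euclidean gradients of $\operatorname{Re}u$ and $\operatorname{Im}u$ have length $\lambda\le1$.
Since $\partial_x\operatorname{Re}u=\partial_t\operatorname{Im}u=1$ there, the first derivatives of $u$ in $y$ vanish.
Thus $w=O(\|y\|^2)$.

We also have, for each multi-index $\beta\neq0$ and uniformly in $(x,t)$,
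\begin{equation}
\partial_y^\beta w(x,0,t)=O(t^{1-|\beta|}). \label{eq:cauchy}
\end{equation}
Indeed, the map $p\mapsto[u\{(x,0,0)+tp\}-x]/t$ sends $(0,0,1)$ to $i$ and does not increase hyperbolic distances.
It is therefore bounded by an absolute constant on the hyperbolic unit ball about $(0,0,1)$.
It is harmonic, so interior elliptic estimates bound its derivatives at the centre.
The same applies to $u_0$.

Suppose that $w\not\equiv0$.
Let $v(x,y,t)$, homogeneous of degree $j\ge2$ in $y$, be the first term of the Taylor series of $w$ in $y$ that does not vanish identically.
Both $u$ and $u_0$ have null gradient by (\ref{eq:grad}).
With $\partial$ denoting the Euclidean gradient, this gives $2(\partial u_0)^T\partial w+(\partial w)^T\partial w=0$.
Here $\partial_xu_0=1$, $\partial_tu_0=i+O(\|y\|^2)$ and $\partial_yu_0=iy/t+O(\|y\|^3)$.
Let $L=\partial_x+i\partial_t$, the Cauchy--Riemann operator for $x+it$.
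Since $y^T\partial_yv=jv$, the terms of degree $j$ give
\begin{equation}
2t^{-j}L(t^jv)=
\begin{cases}
0,&j\ge3,\\
-(\partial_yv)^T\partial_yv,&j=2.
\end{cases} \label{eq:transport}
\end{equation}

A holomorphic function on the upper half-plane that is uniformly $O(t^k)$ for some $k\ge1$ vanishes identically, by the reflection principle.
If $j\ge3$, the coefficients of $t^jv$ are holomorphic by (\ref{eq:transport}) and are $O(t)$ by (\ref{eq:cauchy}).
Hence $v\equiv0$, a contradiction.

If $j=2$, write $v=y^TBy/(2t^2)$, where $B(x,t)$ is a complex symmetric matrix.
Then $B=O(t)$, and (\ref{eq:transport}) reads $LB=-t^{-2}B^2$.
It follows that
\begin{equation}
L(B^k)=-kt^{-2}B^{k+1},\quad k\ge1. \label{eq:riccati}
\end{equation}
The equation $\Delta w=0$ at $y=0$ gives $\tr B=0$.
By (\ref{eq:riccati}) and induction, $\tr B^k=0$ for all $k$, so $B^{d-1}\equiv0$.
Let $k\ge1$ be the largest integer with $B^k\not\equiv0$.
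By (\ref{eq:riccati}) the entries of $B^k$ are holomorphic, and they are $O(t^k)$.
Hence $B^k\equiv0$, again a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:schwarz}}

\begin{proof}
After composing with isometries, we may assume that the point considered is the origin, that $F(0)=0$, and that $dF_0(a)=\lambda(0)a'$ for $a\in\R^{d+1}$.
For an orthogonal matrix $R$ of order $m+1$, let $\tilde R=\operatorname{diag}(R,I_{d-m})$ and
$$
u_R(\phi)=\Pi_{m,1}\{RF(\tilde R^T\phi)\}.
$$
This is a harmonic morphism into $D^2$ that vanishes at the origin.
For $a=(\cos\alpha,\sin\alpha,0,\ldots,0)^T$, the function $r\mapsto u_R(ra)$ has derivative $\lambda(0)e^{i\alpha}$ at $r=0$.
Lemma \ref{lem:key}(i) and the classical Schwarz lemma give $\lambda(0)\le1$.
This proves the first assertion for every harmonic morphism, and in particular for $u_R$.

If $\lambda(0)=1$, the case of equality in the Schwarz lemma gives $u_R(ra)=re^{i\alpha}$ for all $r$ and $\alpha$.
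So $u_R$ is the identity on $D^2\times\{0\}$, and $u_R=\Pi_{d,1}$ by Lemma \ref{lem:rigid}.
Thus $\Pi_{m,1}\{RF(\phi)\}=\Pi_{d,1}(\tilde R\phi)$.
By (\ref{eq:klein}), the first two coordinates of $R\kappa\{F(\phi)\}$ and $R\kappa(\phi)'$ agree.
As $R$ is arbitrary, $\kappa\{F(\phi)\}=\kappa(\phi)'$, that is, $F=\Pi_{d,m}$.
\end{proof}

\end{document}
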